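\documentclass[leqno,12pt]{amsart}
\usepackage[left=2.3cm,right=2.3cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sK}{\mathscr K}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
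\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Kummer fourfolds of square two and divisibility two]{Projective models of all Kummer fourfolds\\ of square two and divisibility two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We prove that on a hyperk\"ahler fourfold of Kummer type every nef line bundle of square two and divisibility two is globally generated and embeds the associated contraction in $\PP^8$. In particular, it is very ample whenever it is ample. The ideal of the image is always generated by $4$ cubics and $54$ quintics. These models are the fibers, outside of $40$ lines, of the map given by the five Heisenberg-invariant cubics, and the discriminant of this family is the dual of the Burkhardt quartic. As an application, we extend Coble duality for Kummer fourfolds to all principally polarized abelian surfaces.
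\end{abstract}

\maketitle

\section{Introduction}

The generalized Kummer fourfold $\Kum_2(A)\subseteq A^{[3]}$ of a complex abelian surface $A$ parametrizes the subschemes of length three that add up to zero. Its hyperk\"ahler deformations are the fourfolds of \emph{Kummer type}. A principal polarization $\Theta$ on $A$ gives two line bundles of Beauville--Bogomolov--Fujiki square two on $\Kum_2(A)$: the symmetrization $\mu=\mu(\Theta)$ and
\[ D=2\mu-\delta, \]
where $2\delta$ is the divisor of nonreduced schemes. Suppose that $A$ is the Jacobian of a smooth curve. Agostini, Beri, Giovenzana and R\'ios Ortiz proved in \cite[Theorem B]{ABGR} that $D$ is globally generated, and that $\varphi_D\colon\Kum_2(A)\to\PP^8$ contracts a divisor onto $A$ and is an embedding elsewhere. They also proved a \emph{Coble duality}: the polar map of the Coble cubic of $A$ transforms $\varphi_D$ into $\varphi_\mu$. They asked for an extension of their theorem to a complete family, and to products of elliptic curves.

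Giovenzana, Rojas and Song \cite{GRS} have since described the \emph{general} deformation of $(\Kum_2(A),D)$, as an irreducible component of a complete intersection of Heisenberg-invariant cubics in $\PP^8$. A theorem on the general member leaves room for special members where the linear system has base points or does not embed, as for unigonal and hyperelliptic K3 surfaces \cite{SD}. We show that there are no such members.
\vspace{10pt}

We call \emph{nef pair} a hyperk\"ahler fourfold $X$ of Kummer type together with a nef line bundle $D$ such that $q(D)=2$ and $q(D,H^2(X,\ZZ))=2\ZZ$. Its \emph{model} is
\[ \overline X=\Proj\bigoplus_{k\ge0}H^0(X,kD). \]
This is the contraction of the curves of degree zero, so that $\overline X=X$ when $D$ is ample.

\begin{ThmA}
Let $(X,D)$ be an arbitrary nef pair. Then $D$ is globally generated, and $\varphi_D$ induces a closed embedding $\overline X\hookrightarrow\PP^8$ of degree $36$. In particular, if $D$ is ample then it is very ample. The homogeneous ideal of $\overline X$ is minimally generated by $4$ cubics and $54$ quintics, and the map $\Sym^kH^0(X,D)\to H^0(X,kD)$ is surjective if and only if $k\neq3$.
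\end{ThmA}

All these models can be written down. Take coordinates $x_\alpha$ on $\PP^8$ indexed by $\alpha\in\FF_3^2$, let $\ell_1,\dots,\ell_4$ be the four lines through the origin of $\FF_3^2$, and set
\[ f_0=\sum_\alpha x_\alpha^3,\qquad f_i=6\sum_{\{\alpha,\beta,\gamma\}\parallel\ell_i}x_\alpha x_\beta x_\gamma\quad(1\le i\le4), \]
where the second sum runs over the three affine lines parallel to $\ell_i$. We consider the map
\[ \Psi=[f_0,\dots,f_4]\colon\PP^8\dashrightarrow\PP^4, \]
and we denote by $X_t\subseteq\PP^8$ the closure of its scheme-theoretic fiber over $t$. The group $\Gamma=\mathrm{PSp}_4(\FF_3)$ acts on $\PP^4$. It preserves a union $\Lambda$ of $40$ lines, and also the hypersurface $\sB^\vee$ of degree $18$ which is dual to the Burkhardt quartic $\sB$.

\begin{ThmB}
With this notation, the following hold.
\begin{enumerate}
\item The $X_t$ form a flat family over the whole of $\PP^4$. Every $X_t$ is a semi-log-canonical Gorenstein fourfold with trivial dualizing sheaf, defined by the ideal $(t_if_j-t_jf_i)_{i,j}:(f_0,\dots,f_4)$.
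\item The models of nef pairs, in Heisenberg coordinates, are exactly the $X_t$ with $t\notin\Lambda$.
\item The fourfold $X_t$ is smooth if and only if $t\notin\sB^\vee$.
\item The period map extends to an isomorphism of $\PP^4/\Gamma$ with the Baily--Borel compactification of the period space, and the boundary is $\Lambda/\Gamma$. The coarse moduli space of polarized fourfolds of Kummer type of square two and divisibility two is $(\PP^4\setminus\sB^\vee)/\Gamma$.
\end{enumerate}
\end{ThmB}

The singular members outside of $\Lambda$ come from abelian surfaces, and Coble duality holds for all of them.

\begin{ThmC}
Let $(A,\Theta)$ be an arbitrary principally polarized abelian surface, and let $\mathcal D$ be the polar map of its Coble cubic. Then $D=2\mu-\delta$ is nef on a hyperk\"ahler birational model of $\Kum_2(A)$, the map $\varphi_D$ is birational onto a fourfold $X_t$ with $t\in\sB^\vee\setminus\Lambda$, and there is a commutative diagram
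\[
\begin{tikzcd}
&\Kum_2(A)\ar[ld,dashed,"\varphi_D"']\ar[rd,"\varphi_\mu"]\\
\PP^8=|3\Theta|^\vee\ar[rr,dashed,"\mathcal D"]&&{|3\Theta|}.
\end{tikzcd}
\]
Every $t\in\sB^\vee\setminus\Lambda$ arises in this way. If $(A,\Theta)$ is a product of elliptic curves, then $\mathcal D$ maps $X_t$ with degree six onto a Segre variety $\PP^2\times\PP^2$.
\end{ThmC}

The proofs have three steps. First we link the Jacobian model of \cite{ABGR} to the base locus of $\Psi$, which gives a flat Gorenstein family over an open subset of $\PP^4$. The description of the general member by invariant cubics, and the idea of reaching it from the Jacobian case, are due to \cite{GRS}. We claim no novelty for the general member, but we prove what we need about it. Second, we compare the natural volume forms on the $X_t$ with cusp forms. This computes the period map and gives flatness everywhere. Third, the same volume forms show that the flat limit in $\PP^8$ of a one-parameter family converging to $(X,D)$ has to be $\overline X$.

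We use the structure theorem of Dern and Krieg \cite{DK} for a ring of Hermitian modular forms. Freitag and Salvati Manni \cite{FSM} related that ring to the Burkhardt group by theta constants, so the abstract isomorphism in Theorem B(4) is known. What we prove is that it is the period map of the family. The relation between bounded volumes and canonical singularities of a limit goes back to Wang \cite{Wang}, see also \cite{Tos}. For the equations, we combine Nadel vanishing with Heisenberg symmetry, as Cheltsov and Shramov did for exceptional quotient singularities \cite{CS}.
\vspace{10pt}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:link} constructs the family over an open set, and Section~\ref{sec:volume} computes its periods and proves flatness. We prove Theorem B in Section~\ref{sec:contraction}, Theorem A in Section~\ref{sec:equations} and Theorem C in Section~\ref{sec:duality}. Section~\ref{sec:further} lists what is not settled here.

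\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group and the Burkhardt quartic}

Write $\PP^8=\PP(V)$, and let $\zeta$ be a primitive cube root of unity. The Heisenberg group is generated by the maps $x_\alpha\mapsto x_{\alpha+\beta}$ and $x_\alpha\mapsto\zeta^{\alpha\cdot\beta}x_\alpha$. It has exponent three and acts irreducibly on $V$. Its image in $\mathrm{PGL}(V)$ is $G\cong\FF_3^4$. The involution $\iota\colon x_\alpha\mapsto x_{-\alpha}$ has eigenspaces $V_+$ and $V_-$ of dimension $5$ and $4$. The group $\hG=G\rtimes\langle\iota\rangle$ has trivial centralizer in $\mathrm{PGL}(V)$, and it acts on $\sO(3)$. The space of $G$-invariant cubics is $W=\langle f_0,\dots,f_4\rangle$, and $\iota$ acts trivially on it. The target of $\Psi$ is $\PP^4=\PP(W^\vee)$. The Burkhardt quartic is
\[ \sB=\Big\{\sum u_if_i \;\Big|\; B(u)=0\Big\}\subseteq\PP(W),\qquad B(u)=u_0^4+8u_0\sum_{i=1}^4u_i^3+48u_1u_2u_3u_4. \]
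We use the following classical facts \cite{Coble,Hunt,Barth}.

\begin{itemize}
\item[(B1)] The group $\Sp_4(\FF_3)$ acts on $V$ with center $\langle\iota\rangle$. It normalizes the Heisenberg group and induces the standard action on $G$. It acts on $W$ through $\Gamma$, and this action preserves $\sB$. The $\Gamma$-invariant polynomials of even degree on $W^\vee$ form a polynomial ring $R$ with generators of degrees $4,6,10,12,18$. The group $\Gamma$ has no proper subgroup of index less than $27$.
\item[(B2)] In the coordinates $u_0=x_0$ and $u_i=x_\alpha$, $\alpha\in\ell_i\setminus\{0\}$, we have $f_i|_{V_+}=\frac14\,\partial B/\partial u_i$. The singularities of $\sB$ are $45$ nodes, permuted transitively by $\Gamma$. Thus $\Psi|_{\PP(V_+)}$ is dominant of degree $81-45=36$, and $\sB^\vee$ is a hypersurface of degree $108-90=18$.
\item[(B3)] Let $(A,\Theta)$ be a principally polarized abelian surface, with $\Theta$ symmetric. In suitable coordinates on $|3\Theta|^\vee=\PP^8$, the group $A[3]\rtimes\{\pm1\}$ acts as $\hG$. There is a unique cubic singular along $A$, the \emph{Coble cubic}, and it lies in $W$. The Coble cubics of Jacobians form a dense subset of $\sB$. For a Jacobian, the six points of $\Theta\cap A[2]$ lie in $\PP(V_-)$.
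\end{itemize}

Set $a_j=x_{(0,j)}$, $b_j=x_{(1,j)}$, $c_j=x_{(2,j)}$, and number the $\ell_i$ so that
\begin{equation}\label{eq:abc}
f_1=6(a_0a_1a_2+b_0b_1b_2+c_0c_1c_2),\qquad f_{2+m}=6\sum_ja_jb_{j+m}c_{j+2m}\quad(m=0,1,2).
\end{equation}
The plane $\Pi=\{b=c=0\}$ is fixed pointwise by a nontrivial element $g_0\in G$. On $\Pi$ the cubics $f_0,f_1$ span the Hesse pencil and the others vanish. So $\Psi$ maps $\Pi$ onto the line $\{t_2=t_3=t_4=0\}$. We define $\Lambda$ as the union of the $40$ translates of this line under $\Gamma$.

\subsection{Jacobian Kummer fourfolds}

Let $A$ be the Jacobian of a smooth curve of genus two and $K=\Kum_2(A)$. We need the following from \cite[Theorems A and B, \S\S6--8]{ABGR}.

\begin{itemize}
\item[(J1)] The bundle $D$ is globally generated, and $|D|^\vee\cong|3\Theta|^\vee$ equivariantly. There is a divisor $F\sim3\mu-2\delta$ which is a $\PP^1$-bundle over $A$. The map $\varphi_D$ restricts to this bundle on $F=\varphi_D^{-1}(A)$ and is an embedding on $K\setminus F$. A fiber $P$ of $F\to A$ is a pencil of divisors of degree three on a translate of $\Theta$, and $\mu\cdot P=2$.
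\item[(J2)] The map $\varphi_\mu\colon\{a,b,c\}\mapsto\Theta_a+\Theta_b+\Theta_c$ is the Hilbert--Chow morphism followed by an injective morphism, and $\mathcal D\circ\varphi_D=\varphi_\mu$.
\item[(J3)] The closure $S$ of the set of schemes $\{0,a,-a\}$ is a K3 surface with $D^2\cdot S=4$, and $\varphi_D(S)$ contains $\Theta\cap A[2]$.
\end{itemize}
The fixed locus of $-1$ on $K$ consists of $S$ and of isolated points \cite{HT13}.

\subsection{Nef pairs and their periods}

On a fourfold of Kummer type we have $\int\alpha^4=9q(\alpha)^2$ and $\chi(M)=3\binom{q(M)/2+2}{2}$. Hence, for a nef pair and $k>0$, the higher cohomology of $kD$ vanishes and
\begin{equation}\label{eq:RR}
h^0(X,kD)=9,\ 45,\ 165,\ 459,\ 1053\qquad\text{for }k=1,\dots,5.
\end{equation}
By the base point free theorem, $X\to\overline X$ is a crepant morphism and $D$ descends to an ample line bundle of degree $36$. In particular $\overline X$ has rational Gorenstein singularities and $\omega_{\overline X}\cong\sO_{\overline X}$. Since the sections of $kD$ extend, all small deformations of a nef pair are nef pairs, and their models form a flat family.

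The assumptions on $D$ give $H^2(X,\ZZ)=\ZZ D\oplus D^\perp$. The lattice $D^\perp$ is even, of signature $(2,4)$ and of discriminant $3$. So it is isomorphic to $L=\mathrm{II}_{2,2}\oplus A_2(-1)$. Let $\mathcal A$ be one of the two components of
\[ \{\sigma\in L\otimes\CC \mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}. \]
The \emph{period} of $(X,D)$ is the class of its symplectic form in $\cF=\PP(\mathcal A)/O^+(L)$. Let $\cH\subseteq\cF$ be the divisor of periods orthogonal to some $\kappa\in L$ of square $-6$ and divisibility $3$.

\begin{Prop}\label{prop:periods}
\begin{enumerate}
\item Every point of $\cF$ is the period of a nef pair.
\item For a nef pair, $D$ is ample if and only if the period is not in $\cH$.
\item Two ample pairs with the same period are isomorphic.
\item The divisor $\cH$ is irreducible. It consists of the periods of the pairs $(\Kum_2(A),2\mu-\delta)$, where $(A,\Theta)$ is a principally polarized abelian surface.
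\end{enumerate}
\end{Prop}
\begin{proof}
Part (1) follows from the surjectivity of the period map and from the decomposition of the positive cone into chambers, each of which is the K\"ahler cone of a hyperk\"ahler manifold with the same Hodge structure \cite{Mar11,AV}.

The walls of this decomposition are orthogonal to the algebraic classes of square $-6$ and divisibility $2$, $3$ or $6$, see \cite{Yos} and \cite[\S1.2]{MTW}. The divisibility of a primitive class in $D^\perp$ divides $3$, which gives (2).

For (3), let $\psi\colon D^\perp\to D'^\perp$ be a Hodge isometry. Extend $\psi$ and $-\psi$ to $H^2$ by $D\mapsto D'$. Both extensions preserve the orientation. The monodromy group has index two in $O^+(H^2)$: it is the kernel of the product of the determinant and the sign of the action on the discriminant group \cite{Mar23,Mon}. It does not contain $\mathrm{id}\oplus(-\mathrm{id}_L)$, so one of the two extensions is a parallel transport operator. By the Torelli theorem \cite[Theorem 1.3]{Mar11} it comes from an isomorphism.

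For (4), the classes $\kappa$ form a single orbit by Eichler's criterion. One of them is $3\mu-2\delta$, and its complement in $D^\perp$ is $\Theta^\perp\subseteq H^2(A,\ZZ)$. We conclude by the surjectivity of the period map for abelian surfaces.
\end{proof}

\subsection{Modular forms}

A modular form of weight $k$ is an $O^+(L)$-invariant holomorphic function on $\mathcal A$ which is homogeneous of degree $-k$. These forms make up a graded ring $M$, and $\cF^*=\Proj M$ is the Baily--Borel compactification of $\cF$. Cusp forms make up a nonzero ideal of $M$. If $\phi$ is a cusp form of weight $k$, its Petersson norm $|\phi(\sigma)|^2q(\sigma,\bar\sigma)^k$ is bounded on $\mathcal A$.

\begin{Thm}[{\cite{DK}, \cite[Theorem 1.1, case $G_2$]{WW}}]\label{thm:DK}
The ring $M$ is a polynomial ring with generators of weights $4,6,10,12,18$.
\end{Thm}

Since the discriminant of $L$ is squarefree, every primitive isotropic plane lies in a summand $\mathrm{II}_{2,2}$, whose complement must be $A_2(-1)$. Hence these planes form one orbit, and the boundary $\partial\cF=\cF^*\setminus\cF$ is an irreducible curve. It lies in the closure $\overline\cH$, because we can choose $\kappa\in A_2(-1)$.

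\section{A family of linked fourfolds}\label{sec:link}

\subsection{The Jacobian model}

We first complete (J1) along the contracted divisor.

\begin{Prop}\label{prop:jac}
If $A$ is a Jacobian and $K=\Kum_2(A)$, then $\varphi_D$ embeds $\overline K$ in $\PP^8$.
\end{Prop}
\begin{proof}
We have to show that $\sO_{\PP^8}\to\varphi_{D*}\sO_K$ is surjective at each $a\in A$. Let $P$ be the fiber over $a$, with ideal sheaf $\sI$. There is an exact sequence
\[ 0\longrightarrow\sO_P(-F)\longrightarrow\sI/\sI^2\longrightarrow T_a^\vee A\otimes\sO_P\longrightarrow0, \]
with $\sO_P(-F)\cong\mu|_P\cong\sO_{\PP^1}(2)$. Thus $\sI/\sI^2\cong\sO(2)\oplus\sO^{\oplus2}$.

We claim that $\mathfrak m_{\PP^8,a}\to H^0(\sI/\sI^2)$ is surjective. It surjects onto $T_a^\vee A$ because $A$ is embedded. The partial derivatives of the Coble cubic vanish on $A$. By (J2) and $2D-F\sim\mu$, their pullbacks are an equation of $F$ times a basis of $H^0(K,\mu)$. Moreover $\varphi_\mu$ is injective on $P$, so that $H^0(K,\mu)\to H^0(P,\sO(2))$ is surjective. This proves the claim.

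Since $\Sym^kH^0(\sI/\sI^2)\to H^0(\sI^k/\sI^{k+1})$ is surjective for all $k$, the map from $\widehat\sO_{\PP^8,a}$ to $\varprojlim H^0(\sO_K/\sI^k)$ is surjective. The theorem on formal functions concludes the proof.
\end{proof}

\subsection{Invariant cubics}

Let $\Aut_0(X)$ be the group of automorphisms acting trivially on $H^2(X,\ZZ)$. It is $A[3]\rtimes\{\pm1\}$ for $X=\Kum_2(A)$ \cite{BNS}, and it forms a local system in smooth families \cite[Theorem 2.1]{HT13}. A choice of \emph{Heisenberg coordinates} for a nef pair is an identification $|D|^\vee\cong\PP^8$ under which $\Aut_0(X)$ acts as $\hG$. It induces an action of $\hG$ on the bundle $3D$. For the theta group behind this action, see \cite{OG}.

\begin{Lem}\label{lem:frames}
Every nef pair has Heisenberg coordinates, and they extend to its small deformations. The space $H^0(X,3D)^{\hG}$ has dimension one, and each nontrivial element of $G$ has $27$ fixed points on $X$.
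\end{Lem}
\begin{proof}
In a family of nef pairs over a small ball, $\Aut_0$ acts on the total space, and hence projectively on the vector bundle with fibers $H^0(X,D)$. Projective representations of a finite group are rigid. So Heisenberg coordinates on one fiber extend to all fibers. The characters of $H^0(X,3D)$ and the fixed loci are then constant too. By Proposition~\ref{prop:periods} and the connectedness of $\cF\setminus\cH$, all nef pairs are deformation equivalent. Thus we can assume that $X=\Kum_2(A)$ for a Jacobian $A$, and the coordinates exist by (J1) and (B3).

We compute traces on $H^0(X,3D)$ with the holomorphic Lefschetz formula. A nonzero $g\in A[3]$ fixes the $27$ schemes $\{a,a+g,a+2g\}$ with $a\in A[3]$. Since $g$ is symplectic, its eigenvalues at these points are $\zeta,\zeta,\zeta^2,\zeta^2$. It has a lift of order three to $D$, so it acts trivially on the fibers of $3D$ at the fixed points. Its trace is therefore $27/9=3$.

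By (J3) and (B3), $\varphi_D(S)\subseteq\PP(V_-)$, so that $\iota$ acts on $D|_S$ by $-1$. The tangent and normal bundles of $S$ have trivial determinant. Hence $S$ contributes $(-1)^k(k^2D^2\cdot S/8+c)$ to the trace of $\iota$ on $H^0(X,kD)$, with $c$ independent of $k$. The contribution of the isolated points depends only on the parity of $k$. The trace is $5-4=1$ for $k=1$, so it is $1-(9-1)/2=-3$ for $k=3$.

All $81$ elements of $\hG\setminus G$ are conjugate to $\iota$. Therefore
\[ \dim H^0(X,3D)^{\hG}=\frac{165+80\cdot3-81\cdot3}{162}=1.\qedhere \]
\end{proof}

Let $Z\subseteq\PP^8$ be the scheme defined by $W$. For $t\in\PP^4$, let $Y_t\supseteq Z$ be the scheme defined by the four-dimensional space $t^\perp\subseteq W$. Then $Y_t\setminus Z=\Psi^{-1}(t)$. Let
\[ U_0=\{t\in\PP^4\mid\dim Y_t=4\}. \]

\begin{Lem}\label{lem:U0}
The complement of the open set $U_0$ has codimension at least two. For a general Jacobian $A$, the model $\overline K$ of $\Kum_2(A)$ is contained in $Y_t$, where $t$ is a general point of $\sB^\vee$. In particular $t\in U_0$.
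\end{Lem}
\begin{proof}
By (B2), the scheme $Z\cap\PP(V_+)$ consists of $45$ reduced points, so $\dim Z\le4$. If $\dim Y_t\ge5$ for all $t$ in a hypersurface, the preimage of that hypersurface would have dimension $8$. This is impossible, as $\Psi$ is dominant.

The surface $A\subseteq\PP^8$ is projectively normal \cite[\S7.3]{BL}. Also, $H^0(A,9\Theta)$ is the regular representation of $G$, because $G$ acts freely on $A$. Hence $W$ does not vanish on $A$. By Lemma~\ref{lem:frames}, the cubics of $W$ vanishing on $\overline K$ form a hyperplane $t^\perp$, and $t=\Psi(x)$ for a general $x\in A$.

Now let $A$ vary in a local three-dimensional family. Let its Coble cubic $C\in W$ and a general vector $x$ in the cone over $A$ vary with it, and put $t=(f_i(x))\in W^\vee$. Since $C$ is singular at $x$, we have $\langle C,t\rangle=0$ and $\langle C,dt\rangle=0$. Hence $\langle dC,t\rangle=0$. By (B3), this says that $t^\perp$ is the tangent hyperplane to $\sB$ at its general point $C$.
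\end{proof}

\subsection{Linkage}

We recall a result of Peskine and Szpiro \cite{PS}. Let $Y$ be a Gorenstein scheme and $N\subsetneq Y$ a Cohen--Macaulay subscheme of the same pure dimension. The annihilator of $\sI_{N/Y}$ is isomorphic to $\omega_N\otimes\omega_Y^{-1}$. It defines a Cohen--Macaulay subscheme $N'$ of the same pure dimension, the \emph{link} of $N$. The link of $N'$ is $N$, and $[N]+[N']=[Y]$. For $t\in U_0$, the scheme $Y_t$ is a complete intersection of degree $81$ with $\omega_{Y_t}\cong\sO_{Y_t}(3)$.

\begin{Prop}\label{prop:Z}
The scheme $Z$ is an integral Cohen--Macaulay fourfold of degree $45$.
\end{Prop}
\begin{proof}
Take $\overline K\subseteq Y=Y_t$ as in Lemma~\ref{lem:U0}. Its link $Z'$ is Cohen--Macaulay of degree $45$, and there is an exact sequence
\[ 0\longrightarrow\sI_Y(3)\longrightarrow\sI_{Z'}(3)\longrightarrow\sO_{\overline K}\longrightarrow0. \]
Since $H^1(\sI_Y(3))=0$, the sheaf $\sI_{Z'}$ is generated by a five-dimensional space of cubics containing $t^\perp$. This space is $\hG$-stable. Its quotient by $t^\perp$ is a character of $\hG$, which is necessarily trivial on $G$. So the space is $W$, and $Z'=Z$.

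As $Z\cap\PP(V_+)$ is reduced, $Z$ is smooth at these $45$ points. Every component of $Z$ contains one of them, so $Z$ is reduced and every component is $\iota$-stable. The conjugates of $\iota$ generate $\hG$, hence every component is $G$-stable. By (B2), $\Gamma$ permutes the components transitively and their number divides $45$. By (B1), this number is $1$ or $45$. In the second case the components would be $G$-stable linear spaces, contradicting the irreducibility of $V$.
\end{proof}

For $t\in U_0$, the link of $Z$ in $Y_t$ is Cohen--Macaulay of degree $36<45$, so none of its components lies in $Z$. Thus it is the closure $X_t$ of $\Psi^{-1}(t)$.

Given a vector $t\in W^\vee\setminus\{0\}$, choose a basis $e_0,\dots,e_4$ of $W$ with
\begin{equation}\label{eq:adapted}
t(e_0)=1,\qquad t(e_1)=\dots=t(e_4)=0,\qquad e_0\wedge\dots\wedge e_4=f_0\wedge\dots\wedge f_4.
\end{equation}
Let $\Omega$ be the standard generator of $\omega_{\PP^8}(9)$.

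\begin{Prop}\label{prop:family}
The $X_t$ are the fibers of a flat Gorenstein family $\sX\to U_0$. The residue
\[ \omega_t=\operatorname{Res}\frac{e_0\,\Omega}{e_1e_2e_3e_4} \]
is a nowhere vanishing section of $\omega_{X_t}$, which depends holomorphically on the vector $t$. It satisfies $\omega_{ct}=c^{-2}\omega_t$ for $c\in\CC^*$, and $\gamma^*\omega_{\gamma t}=\omega_t$ for $\gamma\in\Sp_4(\FF_3)$.
\end{Prop}
\begin{proof}
Let $Y\subseteq\PP^8\times U_0$ be the flat family of the $Y_t$, and let $\sX$ be the link of $Z\times U_0$ in $Y$. Locally over $U_0$, the ideal of $Z\times U_0$ in $Y$ is generated by $e_0$. This gives an exact sequence
\[ 0\longrightarrow\sO_\sX(-3)\xrightarrow{\ e_0\ }\sO_Y\longrightarrow\sO_{Z\times U_0}\longrightarrow0. \]
So $\sX$ is flat over $U_0$, the sequence stays exact on fibers, and the fibers of $\sX$ are the $X_t$. The relative dualizing sheaf of $\sX$ is $e_0\cdot\omega_{Y/U_0}$, and it is generated by the displayed residue. The residue does not depend on the choice of the basis \eqref{eq:adapted}. For $ct$ we can use the basis $c^{-1}e_0,ce_1,e_2,e_3,e_4$, which gives the homogeneity. Finally, the perfect group $\Sp_4(\FF_3)$ acts with determinant one on $V$ and on $W$.
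\end{proof}

A basis as in \eqref{eq:adapted} gives an affine chart $\tau=(\tau_1,\dots,\tau_4)$ of $\PP^4$ centered at $t$, in which $\Psi$ reads $\tau_i=e_i/e_0$. We identify $\tau$ with the vector of $W^\vee$ taking the values $1,\tau_1,\dots,\tau_4$ on the basis. Using the basis $e_0,e_i-\tau_ie_0$ to compute $\omega_\tau$, we get on $\Psi^{-1}(U_0)\cap\{e_0\ne0\}$
\begin{equation}\label{eq:fubini}
\Omega/e_0^3=\pm\,d\tau_1\wedge\dots\wedge d\tau_4\wedge\omega_\tau.
\end{equation}

Suppose that $\varphi_D$ embeds the model of a nef pair, in Heisenberg coordinates. Then $\overline X\not\subseteq Z$ by Proposition~\ref{prop:Z}, and Lemma~\ref{lem:frames} gives a unique $t$ with $\overline X\subseteq Y_t$. Comparing degrees, we see that
\begin{equation}\label{eq:recognize}
\overline X=X_t\qquad\text{whenever }t\in U_0.
\end{equation}

\begin{Cor}[cf.\ \cite{GRS}]\label{cor:general}
The open set $U=\{t\in U_0\mid X_t\text{ is smooth}\}$ is nonempty. For $t\in U$, the pair $(X_t,\sO(1))$ is an ample nef pair, and the periods of these pairs cover an open subset of $\cF$.
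\end{Cor}
\begin{proof}
Deform the pair $(\Kum_2(A),D)$ of a general Jacobian. By Proposition~\ref{prop:jac}, the models of the nearby pairs are embedded in $\PP^8$. By Lemma~\ref{lem:U0} and \eqref{eq:recognize}, they are of the form $X_t$ with $t\in U_0$. Their periods cover an open set by the local Torelli theorem, and outside of $\cH$ they are smooth. We conclude since $U$ is connected.
\end{proof}

\section{Volumes, periods and flatness}\label{sec:volume}

Let $\widehat U\subseteq\widehat U_0\subseteq W^\vee\setminus\{0\}$ be the cones over $U$ and $U_0$. For $t\in\widehat U$ there is a symplectic form $\sigma_t$ on $X_t$ with $\sigma_t^2=\omega_t$, unique up to sign. As $-1\in O^+(L)$, it defines a point of $\mathcal A/O^+(L)$. A modular form $\phi$ of weight $k$ then gives a holomorphic function
\[ \phi^\sharp(t)=\phi(\sigma_t),\qquad t\in\widehat U. \]
By Proposition~\ref{prop:family}, $\phi^\sharp$ is $\Gamma$-invariant and homogeneous of degree $k$. By Corollary~\ref{cor:general}, the homomorphism $\phi\mapsto\phi^\sharp$ is injective.

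The Fujiki relation computes the volume of $X_t$:
\[ h(t):=\int_{X_t}\omega_t\wedge\overline{\omega_t}=6\,q(\sigma_t,\overline{\sigma_t})^2. \]
Hence, for every cusp form $\phi$ of weight $k$ there is a constant $C_\phi$ such that
\begin{equation}\label{eq:petersson}
|\phi^\sharp(t)|^4\,h(t)^k\le C_\phi\qquad\text{for all }t\in\widehat U.
\end{equation}
We use this inequality twice: first to bound $\phi^\sharp$, and then to bound $h$.

\begin{Lem}\label{lem:lower}
Near each point of $\widehat U_0$, the function $h$ is bounded below by a positive constant.
\end{Lem}
\begin{proof}
By homogeneity, we can work in a chart $\tau$ centered at $t\in U_0$. Pick $x\in X_t\setminus Z$. The fiber of $\Psi$ through $x$ has dimension four, so there are functions $p=(p_1,\dots,p_4)$ vanishing at $x$ such that $(\tau,p)\colon(\PP^8,x)\to(\CC^8,0)$ is finite, and hence open. Write $d\tau\wedge dp=J\cdot\Omega/e_0^3$, with $J$ holomorphic and bounded on a neighborhood $N$ of $x$. By \eqref{eq:fubini}, we have $dp=\pm J\omega_\tau$ on the fibers. The image of $N$ contains a product of polydiscs $P_1\times P_2$. For $\tau\in P_1\cap U$ we get
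\[ h(\tau)\ge\operatorname{vol}(P_2)/\sup\nolimits_N|J|^2.\qedhere \]
\end{proof}

\begin{Thm}\label{thm:ring}
The map $\phi\mapsto\phi^\sharp$ is an isomorphism of graded rings $M\cong R$. In particular, the period map on $U$ extends to a morphism $\Phi\colon\PP^4\to\cF^*$, which is the quotient by $\Gamma$.
\end{Thm}
\begin{proof}
Let $\phi$ be a nonzero cusp form. By \eqref{eq:petersson} and Lemma~\ref{lem:lower}, $\phi^\sharp$ is locally bounded on $\widehat U_0$, so it extends to $\widehat U_0$. By Lemma~\ref{lem:U0} and Hartogs' theorem, it extends to $W^\vee$. Being homogeneous, it is a polynomial.

If $\psi$ is any modular form, then $\phi\psi^m$ is a cusp form for all $m\ge0$. So $\psi^\sharp$ is a rational function such that $\phi^\sharp(\psi^\sharp)^m$ is a polynomial for all $m$. By unique factorization, $\psi^\sharp$ is a polynomial. We obtain an injection $M\hookrightarrow R$. The two rings have the same Hilbert series by (B1) and Theorem~\ref{thm:DK}, so it is an isomorphism.
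\end{proof}

\begin{Thm}\label{thm:flat}
We have $U_0=\PP^4$, and every $X_t$ is semi-log-canonical.
\end{Thm}
\begin{proof}
Let $t\in\PP^4$ be arbitrary, and take a chart $\tau$ centered at $t$. Fix a nonzero cusp form $\phi$ of weight $k$. By Theorem~\ref{thm:ring}, there is a modular form $\psi$ of some weight $l>0$ with $\psi^\sharp(t)\ne0$. Applying \eqref{eq:petersson} to $\phi\psi^m$, we find on a small polydisc $P$ around $t$
\[ h\le C_m\,|\phi^\sharp|^{-4/(k+ml)}\qquad\text{for all }m\ge0. \]
The exponent tends to zero as $m\to\infty$, so $h\in L^p(P)$ for every $p<\infty$. By \eqref{eq:fubini}, Fubini's theorem and H\"older's inequality, we have, up to a positive constant,
\begin{equation}\label{eq:integrable}
\int_{\Psi^{-1}(P)}\frac{|\Omega/e_0^3|^2}{|\tau_1\tau_2\tau_3\tau_4|^{2c}}=\int_P\frac{h(\tau)}{|\tau_1\tau_2\tau_3\tau_4|^{2c}}\,|d\tau|^2<\infty\qquad\text{for all }c<1.
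\end{equation}
Here we use that the complement of $\Psi^{-1}(U)$ has measure zero.

Suppose that $Y_t$ has a component $T$ of codimension at most three. Then $T\not\subseteq Z$. Near a general point of $T$, the function $\tau_1\tau_2\tau_3\tau_4$ is holomorphic, and it vanishes to order at least four along $T$. So $|\tau_1\tau_2\tau_3\tau_4|^{-2c}$ is not integrable there for $c\ge3/4$. This contradicts \eqref{eq:integrable}, hence $U_0=\PP^4$.

The total space $\sX$ is Gorenstein. It is smooth over $U$ and outside of the preimage of $Z$, and what remains has codimension at least two. So $\sX$ is normal. Over $P$, its canonical sheaf is generated by $d\tau\wedge\omega_\tau$. Thus \eqref{eq:integrable} says that the pair $(\sX,c\sum\{\tau_i=0\})$ is klt over $P$ for all $c<1$. It is then log canonical for $c=1$. Applying adjunction to the four Cartier divisors $\{\tau_i=0\}$ shows that $X_t$ is semi-log-canonical \cite[Chapter 4]{Kol}.
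\end{proof}

\section{The contraction on an arbitrary nef pair}\label{sec:contraction}

\begin{Thm}\label{thm:main}
Let $(X,D)$ be a nef pair with Heisenberg coordinates. Then $D$ is globally generated, and $\varphi_D$ induces an isomorphism $\overline X\cong X_t$, where $\Phi(t)$ is the period of $(X,D)$.
\end{Thm}
\begin{proof}
The set $\Phi(U)$ is Zariski open and dense in $\cF$. By the local Torelli theorem, there is a deformation $\pi\colon(\sK,\sD)\to\Delta$ of $(X,D)$ over a disc, such that the fibers $K_s$ with $s\ne0$ have their periods in $\Phi(U)$. By Proposition~\ref{prop:periods}, these fibers are isomorphic to members of the family over $U$. In particular, $\sD$ is very ample on them.

Extend the Heisenberg coordinates over $\Delta$. By Lemma~\ref{lem:frames}, restricting cubics gives a map
\[ W\otimes\sO_\Delta\longrightarrow(\pi_*\sD^{3})^{\hG}\cong\sO_\Delta. \]
After dividing by a power of $s$ and shrinking $\Delta$, this is a holomorphic map $s\mapsto t(s)\in W^\vee\setminus\{0\}$. By \eqref{eq:recognize} and Theorem~\ref{thm:flat}, the image of $K_s$ is $X_{t(s)}$ for $s\ne0$. Put $t=t(0)$. By continuity, $\Phi(t)$ is the period of $(X,D)$.

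Let $\rho\colon\sY=\sX\times_{\PP^4}\Delta\to\Delta$. This is a flat Gorenstein family with smooth general fiber and reduced central fiber $X_t$, so $\sY$ is normal. The sections of $\sD$ define a bimeromorphic map
\[ \varphi\colon\sK\dashrightarrow\sY, \]
which is an isomorphism over $\Delta\setminus\{0\}$.

We compare the canonical forms on the two sides. Let $\sigma(s)$ be a holomorphic family of symplectic forms on the fibers of $\sK$, including the central one. For $s\ne0$, write $\varphi^*\omega_{t(s)}=u(s)\,\sigma(s)^2$. For a modular form $\phi$ of even weight $k$, we then have
\[ \phi^\sharp(t(s))=u(s)^{-k/2}\,\phi(\sigma(s)). \]
Choose $\phi$ of positive weight which does not vanish at the period $\Phi(t)$. Both $\phi^\sharp(t(s))$ and $\phi(\sigma(s))$ are holomorphic and nonzero at $s=0$. Hence $u$ extends to a unit on $\Delta$. In other words, the generator $\eta=ds\wedge\omega_{t(s)}$ of $\omega_\sY$ is also a generator of $\omega_\sK$.

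Let $E$ be a component of $X_t$. The form $\eta$ does not vanish along $E$. On the other hand, $\sK$ is smooth, so $\eta$ vanishes along every divisor which is exceptional over $\sK$. Therefore $E$ is the transform of a divisor on $\sK$, and this divisor can only be the central fiber $X$. It follows that $X_t$ is irreducible, and that $\varphi$ is an isomorphism in codimension one.

The map $\varphi$ identifies $\sD$ with $\sO_\sY(1)$ in codimension one, compatibly with the sections $x_\alpha$. By normality, $\pi_*\sD^k\cong\rho_*\sO_\sY(k)$ for all $k\ge0$. For $k\gg0$ both sides commute with base change. We obtain isomorphisms $H^0(X,kD)\cong H^0(X_t,\sO(k))$ for all $k\gg0$, compatible with products and with multiplication by the $x_\alpha$. They identify $(\overline X,D)$ with $(X_t,\sO(1))$, and they identify $\varphi_D$ with the composition $X\to\overline X\cong X_t\subseteq\PP^8$.
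\end{proof}

Changing the Heisenberg coordinates by $\gamma\in\Sp_4(\FF_3)$ replaces $t$ with $\gamma t$. Together with Proposition~\ref{prop:periods}(1), this shows that the models of nef pairs in Heisenberg coordinates are exactly the $X_t$ with $\Phi(t)\in\cF$. It remains to locate the boundary and the discriminant.

\begin{Lem}\label{lem:strata}
We have $\Phi^{-1}(\partial\cF)=\Lambda$ and $\Phi^{-1}(\overline\cH)=\sB^\vee$.
\end{Lem}
\begin{proof}
Let $t$ be a general point of the line $\{t_2=t_3=t_4=0\}$. Then $X_t$ contains a cubic curve of the Hesse pencil in $\Pi$, and $g_0$ fixes this curve pointwise. Suppose that $\Phi(t)\in\cF$, so that $X_t=\overline X$ for a nef pair. The map $X\to\overline X$ is semismall \cite{Kal}, hence all but finitely many of its fibers have dimension at most one. As the singularities are rational, such a fiber is a point or a connected curve with $b_1=0$. If it is $g_0$-stable, it contains a fixed point, by the topological Lefschetz formula. So $g_0$ has infinitely many fixed points on $X$, contradicting Lemma~\ref{lem:frames}. Thus $\Phi(\Lambda)\subseteq\partial\cF$. Equality holds because $\partial\cF$ is an irreducible curve.

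By Lemma~\ref{lem:U0} and Theorem~\ref{thm:main}, a general point of $\sB^\vee$ maps to the period of a Jacobian Kummer fourfold, which lies in $\cH$. As $\cH$ is irreducible, $\Phi(\sB^\vee)=\overline\cH$. Finally, $\Lambda$ and $\sB^\vee$ are $\Gamma$-stable, and $\Phi$ is the quotient by $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Proposition~\ref{prop:family} together with Theorem~\ref{thm:flat}. Part (2) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:strata}.

If $t\notin\sB^\vee$, then $\Phi(t)\in\cF\setminus\cH$, because $\partial\cF\subseteq\overline\cH$. So $X_t$ is the model of an ample pair, and it is smooth. Conversely, if $X_t$ is smooth, then $\Phi(t)\in\cF\setminus\cH$ by Corollary~\ref{cor:general} and Proposition~\ref{prop:periods}(2). This proves (3).

By Proposition~\ref{prop:periods}, the coarse moduli space of ample pairs is $\cF\setminus\cH$. So (4) follows from Theorem~\ref{thm:ring} and Lemma~\ref{lem:strata}.
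\end{proof}

\section{Equations}\label{sec:equations}

All the models are linked to the same fourfold $Z$, so their equations are controlled by $\omega_Z$.

\begin{Lem}\label{lem:lct}
The ideal $\sI_Z$ has log canonical threshold $4$, and $H^1(Z,\omega_Z(j))=0$ for all $j>0$.
\end{Lem}
\begin{proof}
We first bound the threshold at the points of $Z$ fixed by a nontrivial element of $G$. The group generated by $G$ and $\Sp_4(\FF_3)$ permutes the fixed planes of these elements transitively. The set $Z\cap\Pi$ consists of the nine base points of the Hesse pencil, which lie in one $G$-orbit. So it is enough to consider the point $a=(0,1,-1)$, $b=c=0$.

In the chart $a_1=1$, the functions $f_0,f_1,b_j,c_j$ are local coordinates at this point. By \eqref{eq:abc}, the initial forms of $f_2,f_3,f_4$ are, up to scalars, the maximal minors of
\[ \begin{pmatrix}b_0&b_1&b_2\\c_0&c_2&c_1\end{pmatrix}. \]
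These minors define the cone over $\PP^1\times\PP^2$ in $\CC^6$. Blowing up the vertex shows that their threshold is $\min\{6/2,\,2\}=2$. The two coordinates $f_0,f_1$ add $2$ to it. By semicontinuity, the threshold of $\sI_Z$ at the point is at least $4$.

The global threshold $c$ is at most $4=\operatorname{codim}Z$. Suppose that $c<4$. The multiplier ideal $\mathcal J(\sI_Z^{\,c})$ defines a nonempty reduced $G$-stable scheme $T\subseteq Z$. By the previous paragraph, $G$ acts freely on $T$. Since $\sI_Z(3)$ is globally generated and $3c<12$, Nadel vanishing \cite[\S9.4]{Laz} gives $H^i(\sI_T(3))=0$ for $i>0$. So $H^0(\sO_{\PP^8}(3))\to H^0(\sO_T(3))$ is surjective, and $\sO_T(3)$ has no higher cohomology. As the action is free,
\[ \dim H^0(\sO_T(3))^G=\frac{\chi(\sO_T(3))}{81}=\frac{h^0(\sO_T(3))}{81}>0. \]
But this space of invariants is the image of $W$, which vanishes on $T$. Hence $c=4$.

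It follows that $(\PP^8,\frac4m\sum_{i=1}^mC_i)$ is log canonical for $m\gg0$ general cubics $C_i\in\PP(W)$, and that $Z$ is a log canonical center. So $Z$ is Du Bois \cite{KK}. Kodaira vanishing holds on projective Cohen--Macaulay Du Bois varieties \cite{KSS}, and this gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertions are Theorem~\ref{thm:main}. Write $\overline X=X_t$ and $\sI=\sI_{X_t}$. Linkage gives an exact sequence
\[ 0\longrightarrow\omega_Z(-3)\longrightarrow\sO_{Y_t}\longrightarrow\sO_{X_t}\longrightarrow0. \]
Since $Y_t$ is a complete intersection, Lemma~\ref{lem:lct} shows that $H^1(\sI(k))=0$ for $k\ge4$. By \eqref{eq:RR},
\[ h^0(\sO_{Y_t}(4))=495-36=459=h^0(X,4D). \]
So $H^0(\omega_Z(1))=0$, and then $H^0(\omega_Z(j))=0$ for all $j\le1$. Thus the ideals of $X_t$ and $Y_t$ agree up to degree four. Comparing with \eqref{eq:RR}, the map $\Sym^kH^0(X,D)\to H^0(X,kD)$ is bijective for $k\le2$, and it has corank four for $k=3$. In degree five we have $h^0(\sI(5))=1287-1053=234$. The four cubics account for $4\cdot45=180$ of these quintics, which leaves $54$ new generators.

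To exclude generators of higher degree, we use the duality argument of Green \cite{Green}. Let $Q=\Omega^1_{\PP^8}(1)$. We need $H^1(Q\otimes\sI(m))=0$ for $m\ge5$. We have $H^p(\sI(m-p))=0$ for $1\le p\le4$: the case $p=1$ was just proved, and the others follow from the vanishing of the higher cohomology of $kD$ for $k>0$. The sequences
\[ 0\longrightarrow\textstyle\bigwedge^{p+1}Q\longrightarrow\bigwedge^{p+1}V^\vee\otimes\sO\longrightarrow(\bigwedge^pQ)(1)\longrightarrow0 \]
then embed $H^1(Q\otimes\sI(m))$ into $H^5(\bigwedge^5Q\otimes\sI(m-4))$. By Bott's formula, the latter is a quotient of $H^4(X_t,(\bigwedge^5Q)(m-4))$. By Serre duality on $X_t$, this space is dual to $H^0(X_t,(\bigwedge^3Q)(5-m))$. This last group vanishes, because $H^0(X_t,Q)=0$ and $\bigwedge^3Q$ is a subbundle of a direct sum of copies of $Q$.
\end{proof}

\section{Coble duality for principally polarized abelian surfaces}\label{sec:duality}

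On the Kummer fourfold of a product of elliptic curves, $D$ is not nef. The following computation, modeled on the one in \cite[\S6]{ABGR}, shows that this can be repaired by flops.

\begin{Lem}\label{lem:movable}
For every principally polarized $(A,\Theta)$, the bundle $D$ is nef on a hyperk\"ahler birational model of $\Kum_2(A)$.
\end{Lem}
\begin{proof}
The class $D$ lies in the positive cone. By \cite{Mar11,HT09}, it is enough to show that it has nonnegative pairing with every prime exceptional divisor. Such a divisor is a positive multiple of a class $\kappa$ of square $-6$ and divisibility $3$ or $6$ \cite{Yos}. Write $\kappa=3\mu(N)-a\delta$ with $N\in\operatorname{NS}(A)$, so that $3N^2=2(a^2-1)$. Since $\mu$ is nef, $b=N\cdot\Theta\ge0$.

Suppose that $q(D,\kappa)=6(b-a)<0$. The Hodge index theorem gives
\[ (a-1)^2\ge b^2\ge2N^2=\tfrac43(a^2-1). \]
So $a=1$ and $b=N^2=0$, whence $N=0$. Then $\kappa=-\delta$, which has no effective positive multiple.
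\end{proof}

\begin{proof}[Proof of Theorem C]
The birational model of Lemma~\ref{lem:movable} is a nef pair with period in $\cH$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:strata}, $\varphi_D$ is birational onto some $X_t$ with $t\in\sB^\vee\setminus\Lambda$. All such $t$ arise, by Proposition~\ref{prop:periods}(4).

For Jacobians, the diagram is (J2). If $A=A_0$ is a product, put it in a family $A_s$ over a disc whose other members are Jacobians. The spaces $H^0(\Kum_2(A_s),D)$ all have dimension nine, so they form a vector bundle. For $s\ne0$, the identification $|D|^\vee\cong|3\Theta_s|^\vee$ of (J1) is the only $\hG$-equivariant one. By rigidity it extends to $s=0$. The Coble cubics $C_s$ converge to a cubic singular along $A_0$, which is $C_0$ by (B3). The maps $\varphi_\mu\colon\{a,b,c\}\mapsto\Theta_a+\Theta_b+\Theta_c$ also vary holomorphically. Therefore the relation
\[ (\nabla C_s\circ\varphi_D)\wedge\varphi_\mu=0 \]
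holds for $s=0$ too. By Theorem A, the fourfold $X_t$ lies on no quadric. So $\nabla C_0\circ\varphi_D$ is not identically zero, and the diagram commutes.

Finally, let $A=E_1\times E_2$. The divisor $\Theta_a+\Theta_b+\Theta_c$ records the two projections of the triple $\{a,b,c\}$. Hence the image of $\varphi_\mu$ is the Segre variety $|3\cdot0_{E_1}|\times|3\cdot0_{E_2}|$. Two general triples can be matched in six ways, so the degree is six.
\end{proof}

\begin{Rem}
For a product, $A$ lies on the variety of $3\times3$ matrices of rank one. So the Coble cubic is the determinant, and $\mathcal D$ is the cofactor map.
\end{Rem}

\begin{Rem}
Theorems A and B also show what happens to the Coble cubic along the complete family. The cubics containing the model $X_t$ form the hyperplane $t^\perp\subseteq\PP(W)$, and the Coble cubics among them lie on the quartic surface $t^\perp\cap\sB$. The model is singular exactly when this hyperplane is tangent to $\sB$. For a general Jacobian, the point of tangency is its Coble cubic.
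\end{Rem}

\section{Further directions}\label{sec:further}

Theorem A has no exceptional cases in divisibility two. We do not prove its analogue for the deformations of $\mu$, which has divisibility one. There the statement needs an exception, since $\varphi_\mu$ has degree six for a product of elliptic curves. The method of Section~\ref{sec:contraction} would apply to a flat Gorenstein family of models whose volume forms can be compared with modular forms, but our construction of such a family relies on the four cubics.

Within the present family, we have not found closed formulas for the $54$ quintics. We have also not described the components and the singularities of the semi-log-canonical fibers over the $40$ lines.

\end{document}
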